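\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\plus}[1]{[#1]^{+}}
\newcommand{\msg}{\vec{w}}
\DeclareMathOperator{\E}{E}

\begin{document}
\title{A Short Proof of the Blind Index Coding Outer Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{blind index coding}, every user holds a random subset of the bits of the other users' messages, and the sender knows only the distribution of these subsets. Kao, Maddah-Ali and Avestimehr proved a general outer bound for this problem by combining a strong data processing inequality with a recursion over virtual users. We give a short proof of the full $K$-user bound from submodularity of entropy and Fano's inequality. It follows a single function, the entropy of the broadcast as a function of the erasure probabilities. One use of submodularity shows that this function is concave in each variable, one use of Fano's inequality accounts for all decoders, and the bound follows by iterating the resulting inequality. We also give short proofs of the two coding theorems of the same paper, with a slightly better rate for three users.
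\end{abstract}

\section{Introduction}

A receiver that caches content or overhears transmissions collects fragments of messages meant for others. The sender can often estimate how much has been collected, but it cannot tell which fragments they are. Kao, Maddah-Ali and Avestimehr~\cite{KMA} modeled this situation as \emph{blind index coding} (BIC), a generalization of index coding~\cite{BK,BBJK} in which side information reaches the users through erasure channels. Their general result, which we take as the main theorem of~\cite{KMA}, is an outer bound on the capacity region for any number of users and any erasure probabilities. It determines the capacity of the two-user and the symmetric problems, and it shows that a blind sender can be strictly worse off than an informed one.

The proof in~\cite{KMA} has two layers. The first derives an interpolation inequality for conditional entropies from the strong data processing inequality of~\cite{AGKN}. This requires the tensorization of the contraction coefficient and its evaluation for an erasure channel. The second attaches a virtual user with enhanced side information to each node of a tree, and expands Fano's inequality separately for five kinds of nodes. We are not aware of another proof. In this paper we ask: \emph{``How much of this machinery does the bound need?''}

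Neither the contraction coefficient nor the virtual users turn out to be necessary. Let $F(\eta)$ be the entropy of the broadcast, per channel use, when each bit of message $j$ is hidden with probability $\eta_j$ and all other bits are revealed. If we decide which bits to hide by means of uniform labels, then concavity of $F$ in each variable is submodularity applied to two overlapping intervals of labels. Decodability at User~$v$ is one inequality for $F$, valid at \emph{every} $\eta$. Finally, the only thing that must be remembered at a node of the tree is the set of users on the path to it.

To summarize, this paper contains the following:
\begin{enumerate}
\item A self-contained proof of the $K$-user outer bound~\cite[Theorem~5]{KMA}, consisting of one elementary lemma and one induction. The 3-user bound~\cite[Theorem~2]{KMA} follows by substitution.
\item A simpler 3-user hybrid code, whose rate is at least that of~\cite[Theorem~1]{KMA} and is sometimes larger.
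\item A short proof of the wireless coding theorem~\cite[Theorem~7]{KMA}, using the same union bound as the hybrid code.
\end{enumerate}

Section~\ref{sec:problem} states the problem, and Section~\ref{sec:example} runs the argument on an example. Section~\ref{sec:converse} proves the outer bound and does not depend on anything after it. Sections~\ref{sec:achieve} and~\ref{sec:wireless} treat the coding theorems, and Section~\ref{sec:concl} concludes. Results of~\cite{KMA} are numbered as in its arXiv version, and none of them is used in our proofs.

\section{The Blind Index Coding Problem}\label{sec:problem}

We recall the model of~\cite{KMA} and fix our notation.

\subsubsection*{Network model}
There are $K$ independent messages, with $\msg_j$ uniform on $\{0,1\}^{m_j}$. The sender maps them to a vector $\vec{x}\in\{0,1\}^n$, which all $K$ users receive without error. User~$i$ wants $\msg_i$.

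\subsubsection*{Side information model}
For $j\ne i$, User~$i$ misses each bit of $\msg_j$ with probability $\mu_{ij}$ and otherwise knows it, together with its position. The erasures at a given user are independent of each other and of the messages. The encoder may depend on the numbers $\mu_{ij}$, but not on the erasures.

We set $\mu_{ii}=0$ and write $\mu_i=(\mu_{i1},\ldots,\mu_{iK})$. Thus $\mu_i$ describes what User~$i$ knows \emph{after} it has decoded. The symbol $\wedge$ denotes the coordinatewise minimum, $\plus{a}=\max\{a,0\}$, and $0/0$ is read as $0$.

\subsubsection*{Capacity Region}
A tuple $(r_1,\ldots,r_K)$ is \emph{achievable} if there is a sequence of codes with $n\to\infty$ and $m_j/n\to r_j$ along which the error probability of every user tends to zero. By a diagonal argument, the set of achievable tuples is closed. It is called the capacity region.

\begin{remark}
Our tools are classical. The entropy of the broadcast given a subset of the messages is the set function behind the polymatroidal bound for ordinary index coding~\cite{BKL,ABKSW}. We use it for subsets of bits. Its average over a random subset is the multilinear extension of a submodular function, which is known to be concave in nonnegative directions~\cite{CCPV}. For entropy, this kind of concavity goes back to Han~\cite{Han}. We prove the case that we need.
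\end{remark}

\begin{remark}
Vahid, Lin, Wang and Lai~\cite{VLWL} later studied random side information on two-user erasure broadcast channels. Their outer bounds hold even for an informed sender, so they do not measure the cost of blindness.
\end{remark}

\section{Motivating Example}\label{sec:example}

We illustrate the argument on the example of~\cite{KMA}, ignoring the error terms from Fano's inequality. Let $K=3$ and $\mu_{12}=\mu_{13}=\frac23$, let all other parameters be zero, and let all three rates equal $r$. Write $f(p,q)=F(0,p,q)$ for the entropy that remains in the broadcast when $\msg_1$ is revealed and the bits of $\msg_2$ and $\msg_3$ are hidden with probabilities $p$ and $q$.

User~1 must decode in spite of its interference, so $1\ge r+f(\frac23,\frac23)$. Users~2 and~3 determine $f$ on the two axes: $f(p,0)=pr$ and $f(0,q)=qr$. Since $f$ is nondecreasing and concave in its first argument,
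\[
f\left(\tfrac23,\tfrac23\right)\ \ge\ \tfrac23 f\left(1,\tfrac23\right)+\tfrac13 f\left(0,\tfrac23\right)\ \ge\ \tfrac23 f(1,0)+\tfrac13 f\left(0,\tfrac23\right)\ =\ \tfrac89\,r .
\]
Hence $r\le\frac9{17}$, which is the symmetric capacity found in~\cite{KMA}. The general proof repeats this step. It moves one erasure probability up to $1$ or down to the level of another user, and in each case lets one user decode.

\section{Outer Bound}\label{sec:converse}

We state the bound for three users and for $K$ users, and then prove both at once.

\subsection{3-user Outer Bound}

\begin{theorem}[{\cite[Theorem~2]{KMA}}]\label{thm:3}
For $K=3$ and $\{i,j,k\}=\{1,2,3\}$, every achievable tuple satisfies
\begin{equation}\label{eq:3}
r_i+\mu_{ij}r_j+\left(\mu_{ik}-\frac{\plus{\mu_{ij}-\mu_{kj}}\plus{\mu_{ik}-\mu_{jk}}}{1-\mu_{kj}}\right)r_k\le 1 .
\end{equation}
\end{theorem}

\subsection{$K$-user Outer Bound}

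\begin{definition}[Outer bound tree~\cite{KMA}]
An outer bound tree is a rooted tree with $K$ levels whose nodes are labeled by users. A node in levels $1,\ldots,K-2$ has a left and a right child, with different labels. A node in level $K-1$ has one child. Every path from the root to a leaf carries each label exactly once.
\end{definition}

For a nonempty set $S$ of users, let
\[
\theta^S=\bigwedge_{v\in S}\mu_v .
\]
Let $u$ be a node that is not a leaf, let $S$ be the set of labels on the path from the root to $u$ inclusive, and put $\theta=\theta^S$. If $u$ has a single child, labeled $b$, define $G(u)=\theta_br_b$. If $u$ has a left child $u_A$ labeled $a$ and a right child $u_B$ labeled $b$, define
\begin{equation}\label{eq:G}
G(u)=\zeta\bigl(r_a+G(u_A)\bigr)+(1-\zeta)\bigl(\theta_br_b+G(u_B)\bigr),
\qquad
\zeta=\frac{\plus{\theta_a-\mu_{ba}}}{1-\mu_{ba}} .
\end{equation}

\begin{theorem}[{\cite[Theorem~5]{KMA}}]\label{thm:K}
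Let $K\ge2$. For every outer bound tree, with root $u_0$ labeled $i$, every achievable tuple satisfies
\begin{equation}\label{eq:K}
r_i+G(u_0)\le1 .
\end{equation}
\end{theorem}

\begin{remark}
Inequality (\ref{eq:K}) is exactly the inequality $\Gamma_A[1,1]\le1$ of~\cite{KMA}. There, a node $u$ labeled $v$ carries numbers $\eta_j[u]$, and only those with $j\ne v$ enter the bound. These equal $\mu_{vj}$ at the root. At other nodes they equal $0$ if $j$ labels the parent, and $\min\{\mu_{vj},\eta_j[\text{parent}]\}$ otherwise. Unrolling this rule gives $\eta_j[u]=\theta^S_j$. The recursions of~\cite{KMA} then become (\ref{eq:G}) on substituting
\[
\Gamma_A[u]=r_v+G(u),\qquad \Gamma_B[u]=\eta_v[\text{parent}]\,r_v+G(u).
\]
In level $K-1$ we read the child in their formula for $\zeta$ as the only child, as their proof does.
\end{remark}

\subsection{Proof of Theorems~\ref{thm:3} and~\ref{thm:K}}

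Fix one code from a sequence that achieves the given rates. The left side of (\ref{eq:K}) is a linear form that does not depend on $n$, so we may write $r_j$ for $m_j/n$ and let $n\to\infty$ at the end. Put
\[
\delta=\frac1n\max_v H(\msg_v\mid\vec{x},\ \text{side information of User }v).
\]
By Fano's inequality, $\delta\to0$ along the sequence.

For a set $R$ of bit positions in the messages, let $w_R$ denote the bits in those positions. For a set $J$ of \emph{hidden} positions, with complement $J^c$, define
\[
\rho(J)=H(\vec{x}\mid w_{J^c})=H(\vec{x},w_{J^c})-|J^c| .
\]
The first expression shows that $\rho$ is nondecreasing and lies in $[0,n]$. The second, with the submodularity of joint entropy, shows that
\begin{equation}\label{eq:sub}
\rho(J)+\rho(J')\ge\rho(J\cap J')+\rho(J\cup J').
\end{equation}

Give every position a label that is uniform on $[0,1)$, independently of the other labels and of the messages. For $\eta\in[0,1]^K$, let $J(\eta)$ consist, for each $j$, of the positions of $\msg_j$ with label below $\eta_j$. Define
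\[
F(\eta)=\frac1n\E\,\rho\bigl(J(\eta)\bigr),
\]
where the expectation is over the labels. Then $F$ is a polynomial, it is nondecreasing in each coordinate, and $0\le F\le1$.

\begin{lemma}\label{lem:key}
The function $F$ is concave in each coordinate. Moreover, for every user $v$ and every $\eta\in[0,1]^K$,
\begin{equation}\label{eq:dec}
F(\eta)\ge\eta_vr_v+F(\eta\wedge\mu_v)-\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be $F$ as a function of coordinate $a$, with the others fixed. If we hide the bits of $\msg_a$ whose labels lie in \emph{any} interval of length $z$, the average of $\rho/n$ is $\varphi(z)$. Given $p\le q$, let $z=(p+q)/2$. The intervals
\[
[0,z)\qquad\text{and}\qquad[q-z,q)
\]
both have length $z$, their intersection has length $p$, and their union has length $q$. Averaging (\ref{eq:sub}) over the labels gives $2\varphi(z)\ge\varphi(p)+\varphi(q)$. Since $\varphi$ is continuous, it is concave.

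For (\ref{eq:dec}), let $J=J(\eta\wedge\mu_v)$, and let $D$ be the set of positions of $\msg_v$ with label below $\eta_v$. These sets are disjoint because $\mu_{vv}=0$, and both lie in $J(\eta)$. With $R=(J\cup D)^c$, we have for each value of the labels
\[
\rho(J(\eta))-\rho(J)\ \ge\ \rho(J\cup D)-\rho(J)\ =\ I(\vec{x};w_D\mid w_R)\ =\ |D|-H(w_D\mid\vec{x},w_R).
\]
The set $R$ contains the set $R_v$ of positions in the messages $\msg_j$, $j\ne v$, with label at least $\mu_{vj}$. So the last entropy is at most $H(\msg_v\mid\vec{x},w_{R_v})$. This has mean at most $n\delta$, because $R_v$ is distributed as the set of positions known to User~$v$. Taking means and using $\E|D|=n\eta_vr_v$ gives (\ref{eq:dec}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
We show, by induction from level $K-1$ up to the root, that a node $u$ whose path carries the label set $S$ satisfies
\begin{equation}\label{eq:ind}
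F(\theta^S)\ge G(u)-(K-|S|)\delta .
\end{equation}
Write $\theta=\theta^S$. If $u$ has a single child, labeled $b$, then (\ref{eq:ind}) follows from (\ref{eq:dec}) with $v=b$ and from $F\ge0$.

Otherwise, let $a$, $b$ and $\zeta$ be as in (\ref{eq:G}). Obtain $\theta'$ and $\theta''$ from $\theta$ by changing coordinate $a$ to $1$ and to $\min\{\theta_a,\mu_{ba}\}$, respectively. Then
\[
\theta=\zeta\theta'+(1-\zeta)\theta'',\qquad
\theta'\wedge\mu_a=\theta^{S\cup\{a\}},\qquad
\theta''\wedge\mu_b=\theta^{S\cup\{b\}} .
\]
Apply concavity in coordinate $a$, and then (\ref{eq:dec}) for User~$a$ at $\theta'$ and for User~$b$ at $\theta''$:
\begin{align}
F(\theta^S)&\ge\zeta F(\theta')+(1-\zeta)F(\theta'')\label{eq:chord}\\
&\ge\zeta\Bigl(r_a+F\bigl(\theta^{S\cup\{a\}}\bigr)\Bigr)+(1-\zeta)\Bigl(\theta_br_b+F\bigl(\theta^{S\cup\{b\}}\bigr)\Bigr)-\delta .\nonumber
\end{align}
The induction hypothesis at the two children now gives (\ref{eq:ind}). Finally, by (\ref{eq:dec}) and by (\ref{eq:ind}) at the root,
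\[
1\ge F(1,\ldots,1)\ge r_i+F(\mu_i)-\delta\ge r_i+G(u_0)-K\delta .
\]
Letting $n\to\infty$ proves (\ref{eq:K}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Label the root $i$, its left child $j$ and its right child $k$. Then $\zeta=\plus{\mu_{ij}-\mu_{kj}}/(1-\mu_{kj})$ and
\[
G(u_0)=\zeta\bigl(r_j+\min\{\mu_{ik},\mu_{jk}\}r_k\bigr)+(1-\zeta)\bigl(\mu_{ik}r_k+\min\{\mu_{ij},\mu_{kj}\}r_j\bigr).
\]
The coefficient of $r_j$ is $\mu_{ij}$, and that of $r_k$ is $\mu_{ik}-\zeta\plus{\mu_{ik}-\mu_{jk}}$.
\end{proof}

\begin{remark}
The tree, its weights and the idea of interpolating at each node are due to~\cite{KMA}. In particular, (\ref{eq:chord}) is the form in which their Lemma~4 is used. Here it comes from (\ref{eq:sub}) rather than from strong data processing, and (\ref{eq:dec}) replaces all of their Fano expansions and enhancement arguments. Blindness enters in one place: the function $\rho$ is fixed before the erasures are drawn, which lets us slide an interval of labels without changing the average.
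\end{remark}

\begin{remark}
Since (\ref{eq:G}) sees the path to $u$ only through the set $S$, the trees need not be enumerated. For given rates, the largest value of $G(u_0)$ is found by maximizing (\ref{eq:G}) over the pair $(a,b)$ for each $S$, largest sets first. This takes $O(K^22^K)$ arithmetic operations.
\end{remark}

\section{Achievability}\label{sec:achieve}

We now turn to the coding theorems. The idea of a \emph{hybrid code}, which adds uncoded bits of some messages to random combinations of others, is from~\cite{KMA}. We use a version with three phases in place of their five.

\subsection{3-user BIC Hybrid Coding}

\begin{theorem}\label{thm:ach}
Let $K=3$ and $\mu_{32}\le\mu_{23}$, and put $\lambda=(1-\mu_{23})/(1-\mu_{32})$. The symmetric rate $1/T$ is achievable whenever
\begin{align}
T&\ge\max\{1+\mu_{21}+\mu_{23},\ 1+\mu_{31}+\mu_{32}\},\label{eq:ach1}\\
T&\ge\min\{1+\mu_{12}+\mu_{13},\ 1+\mu_{23}+\mu_{12}+\lambda\mu_{13}(1-\mu_{12})\}.\label{eq:ach2}
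\end{align}
\end{theorem}

\begin{remark}
Theorem~1 of~\cite{KMA} has $1-\mu_{23}+\mu_{32}$ in place of $\lambda$. It follows from Theorem~\ref{thm:ach}, because
\[
(1-\mu_{32})(1-\mu_{23}+\mu_{32})=1-\mu_{23}+\mu_{32}(\mu_{23}-\mu_{32})\ge1-\mu_{23}.
\]
The inequality is strict when $0<\mu_{32}<\mu_{23}$.
\end{remark}

\subsection{Proof of Achievability}

Our codes are linear over $\mathbb{F}_2$, and a user decodes by choosing any message tuple that agrees with its observations. User~$i$ can therefore err only if there is a \emph{confusion}. This is a tuple $(\Delta_1,\ldots,\Delta_K)$ with $\Delta_i\ne0$ that vanishes on the bits the user knows, and whose codeword vanishes in the positions the user receives. We exclude confusions by the standard union bound for random linear codes.

\begin{lemma}\label{lem:union}
Let $M$ be a uniformly random binary matrix with $N$ rows. Let $\mathcal{D}$ be a set of pairs $(d,z)$ with $d\ne0$, chosen independently of $M$. The probability that $Md=z$ for some $(d,z)\in\mathcal{D}$ is at most $|\mathcal{D}|2^{-N}$.
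\end{lemma}

\begin{proof}
For each $d\ne0$, the vector $Md$ is uniform.
\end{proof}

By the law of large numbers, with probability tending to one every count of erasures below is within $o(n)$ of its mean. We condition on such an erasure pattern. If the error probabilities tend to zero on average over the random matrices, then they do so for some fixed choice of matrices.

\begin{proof}[Proof of Theorem~\ref{thm:ach}]
Fix $\gamma>0$, and use messages of $m$ bits and $n=\lceil(T+2\gamma)m\rceil$ channel uses. It suffices to exclude confusions as $m\to\infty$ and then let $\gamma\to0$.

If $T\ge1+\mu_{12}+\mu_{13}$, every user misses at most $Tm+o(m)$ bits in total. By Lemma~\ref{lem:union}, $n$ random combinations of all the bits suffice. So assume that $T$ is at least the second term in (\ref{eq:ach2}).

Let $P$ keep the first $\lfloor\lambda m\rfloor$ coordinates of a vector and set the others to zero. Let $N=\lceil(\mu_{23}+\gamma)m\rceil$, and let $A$ and $B$ be independent uniformly random matrices of sizes $n\times m$ and $N\times2m$. Send
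\[
\vec{x}=A\msg_1\oplus\bigl(\msg_2\oplus P\msg_3,\ \ B(\msg_2,\msg_3),\ \ \vec{0}\,\bigr),
\]
where the three blocks are concatenated. They fit for large $m$, since $T\ge1+\mu_{23}$.

\emph{User~1.} Discard the second block, and the positions of the first block that involve a bit of $\msg_2$ or $\msg_3$ that User~1 misses. There are $(\mu_{12}+\lambda\mu_{13}(1-\mu_{12}))m+o(m)$ positions of the latter kind, so at least $(1+\gamma)m-o(m)$ positions remain. A confusion has $A\Delta_1=0$ in all of them, and there are fewer than $2^m$ choices of $\Delta_1\ne0$. Lemma~\ref{lem:union} applies.

\emph{Users~2 and~3.} By (\ref{eq:ach1}), each has at most $2^{Tm+o(m)}$ candidate confusions. Those with $\Delta_1\ne0$ are excluded by Lemma~\ref{lem:union}, applied to $A$ with $B$ fixed. A confusion with $\Delta_1=0$ has $\Delta_2=P\Delta_3$, so it is determined by $\Delta_3$. For User~2, $\Delta_3$ has $\mu_{23}m+o(m)$ free coordinates. For User~3, $\Delta_3$ vanishes at each of the first $\lfloor\lambda m\rfloor$ coordinates where $\msg_2$ is known. This leaves
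\[
\bigl(1-\lambda(1-\mu_{32})\bigr)m+o(m)=\mu_{23}m+o(m)
\]
free coordinates as well. In both cases $B(\Delta_2,\Delta_3)=0$ is excluded by Lemma~\ref{lem:union}.
\end{proof}

\section{Blind Index Coding over Wireless Channels}\label{sec:wireless}

\subsection{Wireless Broadcast Channel Model}

Now let $K=2$, $\mu_{12}=1$ and $\mu_{21}=\mu\in(0,1]$. Each symbol of $\vec{x}$ is erased at User~$i$ with probability $\epsilon_i$, where $0<\epsilon_1<\epsilon_2<1$. The erasures at a user are independent of each other, of its side information and of the messages, and the sender does not see them. Define
\begin{align*}
L_{max}&=1+\left\lfloor\frac{\log\mu}{\log(\epsilon_1/\epsilon_2)}\right\rfloor,\qquad
\omega_2(L)=\min\left\{\frac{1-\epsilon_1^L}{1-\mu\epsilon_2^L},1\right\},\\
\omega_1(L)&=\frac{1-\epsilon_2}{1-\epsilon_1}\epsilon_1^L+\mu(1-\epsilon_2^L)\omega_2(L)+L(1-\epsilon_2)\bigl(1-\omega_2(L)\bigr).
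\end{align*}

\begin{theorem}[{\cite[Theorem~7]{KMA}}]\label{thm:wireless}
A nonnegative pair $(r_1,r_2)$ is achievable if $r_1+r_2\le1-\epsilon_1$ and
\begin{equation}\label{eq:wl}
\omega_1(L)r_1+\omega_2(L)r_2\le1-\epsilon_2\qquad\text{for }L=1,\ldots,L_{max}.
\end{equation}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:wireless}}

We use the repetition code of~\cite{KMA}, with the same parameters, but analyze it by Lemma~\ref{lem:union} rather than by successive decoding. A bit of $\msg_1$ that is repeated $\ell$ times, and backed by enough parity for User~1, occupies $\tau_\ell$ channel uses and causes $\sigma_\ell$ bits of interference at User~2, where
\[
\tau_\ell=\ell+\frac{\epsilon_1^\ell}{1-\epsilon_1},\qquad
\sigma_\ell=\mu(1-\epsilon_2^\ell)+(1-\epsilon_2)\frac{\epsilon_1^\ell}{1-\epsilon_1}.
\]

\subsubsection*{Parameters}
Let $L$ be the largest integer in $[1,L_{max}]$ with $r_1\tau_L\le1$. It exists because $\tau_1=1/(1-\epsilon_1)$. For $\alpha\in[0,1)$, let $\tau$, $\sigma$ and $e$ be the averages of $\tau_\ell$, $\sigma_\ell$ and $\epsilon_1^\ell$ with weight $1-\alpha$ on $\ell=L$ and weight $\alpha$ on $\ell=L+1$. With $\omega=\omega_2(L)>0$, the definition of $\omega_1$ reads
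\[
\omega_1(L)=\omega\sigma_L+(1-\omega)(1-\epsilon_2)\tau_L .
\]
If $L=L_{max}$, then $\epsilon_1^L<\mu\epsilon_2^L$, so $\omega=1$, and we take $\alpha=0$. If $L<L_{max}$, we choose $\alpha$ so that $r_1\tau=1$. In this case $\omega=(1-\epsilon_1^L)/(1-\mu\epsilon_2^L)$, while
\[
\tau_{L+1}-\tau_L=1-\epsilon_1^L,\qquad
\sigma_{L+1}-\sigma_L=-(1-\epsilon_2)(\epsilon_1^L-\mu\epsilon_2^L).
\]
Hence the formula for $\omega_1(L)$ remains true with $(\sigma_L,\tau_L)$ replaced by $(\sigma_{L+1},\tau_{L+1})$, and so also by $(\sigma,\tau)$. In both cases, $r_1\tau\le1$ and $\omega_1(L)r_1=\omega r_1\sigma+(1-\omega)(1-\epsilon_2)$. Thus (\ref{eq:wl}) gives
\begin{equation}\label{eq:sigma}
r_1\sigma+r_2\le1-\epsilon_2 .
\end{equation}

\subsubsection*{Encoding}
Fix $\gamma\in(0,1)$ and let $m_i=\lfloor(1-\gamma)nr_i\rfloor$. Form $c(\msg_1)$ as follows. Repeat $\lfloor\alpha m_1\rfloor$ bits of $\msg_1$ each $L+1$ times and the others $L$ times. Append $\lfloor nr_1e/(1-\epsilon_1)\rfloor$ random parities $B\msg_1$, and pad with zeros to length $n$. This fits because $r_1\tau\le1$. Send $\vec{x}=c(\msg_1)\oplus A\msg_2$, where $A$ is uniformly random and independent of $B$.

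\subsubsection*{Decoding}
A user whose rate is zero has nothing to decode. Otherwise we apply Lemma~\ref{lem:union} to the rows that the user receives, with $B$ fixed whenever the lemma is applied to $A$.

User~1 has at most $2^{m_1+m_2}\le2^{(1-\gamma)(1-\epsilon_1)n}$ candidate confusions with $\Delta_2\ne0$, against $(1-\epsilon_1)n-o(n)$ rows of $A$. If $\Delta_2=0$, then $\Delta_1$ is supported on the $(1-\gamma)nr_1e+o(n)$ bits whose copies were all erased, against $nr_1e-o(n)$ rows of $B$.

For User~2, the received part of $c(\Delta_1)$ is determined by the received parities and by the missing bits of which some copy is received. It therefore takes at most $2^{nr_1\sigma+o(n)}$ values. Pairing these with the choices of $\Delta_2\ne0$ gives, by (\ref{eq:sigma}), at most $2^{(1-\epsilon_2-\gamma r_2)n+o(n)}$ pairs, against $(1-\epsilon_2)n-o(n)$ rows of $A$.

In each case the probability of a confusion tends to zero. Letting $\gamma\to0$ completes the proof.\hfill\qed

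\section{Concluding Remarks}\label{sec:concl}

The outer bound of~\cite{KMA} rests on two properties of a single function: concavity in each erasure probability, and the decoding inequality (\ref{eq:dec}). Both are direct consequences of basic Shannon inequalities.

Our proofs do not close the gap that~\cite{KMA} left for three users, but they give it a simple form. Suppose that $\mu_{32}\le\mu_{23}<\mu_{13}$ and $\mu_{32}<\mu_{12}$. Then the hybrid term in (\ref{eq:ach2}) exceeds the sum of the coefficients in (\ref{eq:3}), for $(i,j,k)=(1,2,3)$, by
\[
\frac{\mu_{23}(1-\mu_{12})(1-\mu_{13})}{1-\mu_{32}} .
\]
We do not know how much of this difference is due to the code and how much to the bound.

\end{document}
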